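# Recognizing Inducible Digraphs is NP-complete for All but Three Voting Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** A proper simple game specifies which coalitions of voters can decide a comparison between two alternatives. It turns every preference profile into a digraph, and we call the digraphs that arise *inducible*. Recognizing them is known to be NP-complete for unanimity and for simple majority with at least three voters. We determine the complexity for every fixed proper simple game, including all supermajority, weighted, and veto rules. Apart from dummy voters, the problem is polynomial for three games: dictatorship, unanimity of two voters, and majority of three voters one of whom has a veto. It is NP-complete for all others. The third exception rests on a new result about partial orders: a given linear extension belongs to a realizer of size three if and only if an associated conflict graph is bipartite.

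## 1 Introduction

A committee that compares alternatives two at a time turns the rankings of its members into a digraph, with an arc from $x$ to $y$ whenever the members who prefer $x$ to $y$ form a winning coalition. The family $\mathcal W$ of winning coalitions is a *proper simple game*, and we call the resulting digraphs *$\mathcal W$-inducible*. For strict preferences, these games describe exactly the aggregation rules with asymmetric output that are neutral, monotone, Paretian, and independent of irrelevant alternatives. With enough voters, simple majority induces every asymmetric digraph (McGarvey, 1953). Kalai (2004) extended this to strong simple games in which every voter has little power, whereas it fails for supermajority rules (Mala, 1999). A fixed committee induces only a small fraction of all large digraphs, and one would like to test whether observed decisions are among them.

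The complexity of this test is known for two families of games. Unanimity of $k$ voters induces the partial orders of dimension at most $k$ (Dushnik and Miller, 1941). Recognizing these is polynomial for $k\le2$ and NP-complete for every $k\ge3$ (Yannakakis, 1982). For simple majority, the question was left open by Bachmeier et al. (2019) and recently answered by Brandt and Frank (2026), who proved NP-completeness for every $k\ge3$. To our knowledge, it has remained open for all other games, even for the rule that requires four votes out of five.

The two known cases suggest that three relevant voters always make the problem hard. This is true with one exception. *Majority with veto* is the game on voters $1,2,3$ whose winning coalitions are $\{1,3\}$, $\{2,3\}$, and $\{1,2,3\}$. Voters who never affect the outcome, called *dummies*, can be deleted without changing the inducible digraphs.

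**Theorem 1.** *Let $\mathcal W$ be a fixed proper simple game without dummies. Deciding whether a digraph is $\mathcal W$-inducible is possible in polynomial time if $\mathcal W$ is dictatorship, unanimity of two voters, or majority with veto. It is NP-complete in all other cases.*

The algorithm for majority with veto comes from a statement about order dimension. Let $\pi$ be a linear extension of a finite partial order $P$. The vertices of the *conflict graph* of $(P,\pi)$ are the incomparable pairs $(u,v)$ with $u$ before $v$ in $\pi$. Two such pairs $(u,v)$ and $(u',v')$ are adjacent if $u\le_P v'$ and $u'\le_P v$.

**Theorem 2.** *There are linear orders $L_1,L_2$ with $P=\pi\cap L_1\cap L_2$ if and only if the conflict graph of $(P,\pi)$ is bipartite.*

Thus, dimension three becomes polynomial once one of the three orders is given. So does the recognition of majority tournaments of three voters when one ranking $R_3$ is known, because a tournament $T$ is the majority relation of $(R_1,R_2,R_3)$ exactly when $T\setminus R_3=R_3^{-1}\cap R_1\cap R_2$. On the negative side, Theorem 1 covers every rule that requires $q$ out of $k\ge3$ votes, where $k/2<q\le k$.

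Theorem 2 has two close relatives. Dimension two is characterized by the bipartiteness of a similar graph (Cogis, 1982; Doignon et al., 1984), although the chromatic number of that graph does not determine the dimension in general (Felsner and Trotter, 2000). Level planarity is also characterized by parity constraints (Randerath et al., 2001; Fulek et al., 2013; Brückner et al., 2022). Already there, a solution of the constraints cannot be chosen greedily (Fink et al., 2024).

Our hardness proof first shows that, for any game, one may prescribe the voters' rankings up to ties. For this we extend the grid lemma of Brandt and Frank (2026) from majority rule to arbitrary games. We then prescribe all but two or three rankings completely. Two free voters usually suffice for a short reduction from Betweenness. The remaining hard games are unanimity or contain a majority vote among three voters, and for the latter we refine the analysis of Brandt and Frank's reduction. To prove Theorem 2, we show that only cycles on three comparable pairs need to be avoided, and we avoid them by coloring the components of the conflict graph in a suitable order.

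Section 2 fixes notation, Section 3 shows how to prescribe rankings, and Section 4 contains the reductions. We prove Theorem 2 in Section 5 and complete the proof of Theorem 1 in Section 6. The grid lemma is proved in Appendix A.

## 2 Preliminaries

A *proper simple game* on the voters $N=\{1,\dots,k\}$ is a nonempty family $\mathcal W$ of *winning* coalitions that is closed under supersets and has no two disjoint members. Voter $i$ is a *dummy* if adding $i$ never turns a non-winning coalition into a winning one. Throughout, $\mathcal W$ is fixed and has no dummies. A coalition is *blocking* if its complement is not winning. Define

$$F(S)=\begin{cases}1&\text{if }S\in\mathcal W,\\-1&\text{if }N\setminus S\in\mathcal W,\\0&\text{otherwise.}\end{cases}$$

Orders are strict and are identified with sets of pairs. A *profile* $R=(R_1,\dots,R_k)$ consists of linear orders on a finite set $V$ of alternatives, where earlier alternatives are preferred. We write $N_R(x,y)$ for the set of voters who prefer $x$ to $y$.

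All input digraphs are asymmetric. The *outcome* of $(x,y)$ in a digraph is $1$ if $x\to y$, it is $-1$ if $y\to x$, and it is $0$ otherwise, in which case the pair is *tied*. The profile $R$ *induces* the digraph if the outcome of every pair $(x,y)$ is $F(N_R(x,y))$. Since this can be checked in polynomial time, $\mathcal W$-inducibility is in NP.

A coalition $S\subseteq N\setminus\{i\}$ is *pivotal* for $i$ if $F(S\cup\{i\})>F(S)$. The following facts are immediate from the definitions.

**Observation 1.**

- **(F1)** $F$ is monotone, and $F(N\setminus S)=-F(S)$.
- **(F2)** $F(S)=-1$ if and only if $S$ is not blocking, and $F(S)=1$ if and only if $N\setminus S$ is not blocking. In particular, $S$ or $N\setminus S$ is blocking.
- **(F3)** Every voter $i$ belongs to a minimal blocking coalition and has a pivotal coalition. If $S$ is pivotal for $i$, then so is $N\setminus(S\cup\{i\})$.

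An *automorphism* is a permutation of the voters that preserves $\mathcal W$. Permuting a profile by an automorphism does not change the induced digraph. A voter *respects* an ordered partition of $V$ if it ranks earlier blocks above later ones.

## 3 Prescribing the Preferences of the Voters

In *constrained $\mathcal W$-inducibility*, we are given a digraph $D$ on $V$ and ordered partitions $\mathcal D_1,\dots,\mathcal D_k$ of $V$. We ask for a profile that induces $D$ and in which each voter $i$ respects $\mathcal D_i$. A partition into singletons prescribes a ranking, and a partition with one block leaves the voter free.

We remove the constraints by placing alternatives in $\mathbb Q^k$. Let $M$ be a finite set of *marked* alternatives, whose positions need not be distinct. Their $i$-th coordinates cut axis $i$ into open intervals, called *cells*, two of which are unbounded. Choose $L$ numbers, called *levels*, in each cell. The *grid* consists of one new alternative at every point whose coordinates are levels of the respective axes. For points $x,y$ that differ in all coordinates, let $S(x,y)=\{i:x_i<y_i\}$.

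**Lemma 1.** *For every $\ell$, there is an $L$ with the following property. Let $|M|\le\ell$, let $\Gamma$ be a grid with $L$ levels per cell, and let $R$ be a profile on $M\cup\Gamma$ such that*

$$F(N_R(x,y))=F(S(x,y))\tag{1}$$

*whenever $x\in\Gamma$ and $y\in M\cup\Gamma$ differ in all coordinates. Then there is an automorphism $\gamma$ such that every voter $v$ prefers $p$ to $q$ whenever $p,q\in M$ and $p_{\gamma(v)}<q_{\gamma(v)}$.*

Like Brandt and Frank (2026), we use a separate grid for each pair of alternatives and link the grids by common reference points.

**Lemma 2.** *Constrained $\mathcal W$-inducibility reduces to $\mathcal W$-inducibility in polynomial time.*

*Proof.* Assume $|V|\ge2$. Place $x\in V$ at the point whose $i$-th coordinate is the index $1,2,\dots$ of its block in $\mathcal D_i$. Add alternatives $z_1,\dots,z_k$, where $z_i$ has coordinate $-1$ on axis $i$ and $0$ on the other axes. For each pair $\{x,y\}\subseteq V$, add a grid for $M=\{x,y,z_1,\dots,z_k\}$ with non-integer levels, as large as Lemma 1 requires for $\ell=k+2$. This creates $O(|V|^2)$ new alternatives.

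On every pair that is not contained in $V$, let $\lhd_i$ put the alternative with the smaller $i$-th coordinate first. Equal coordinates occur only between new alternatives, and we order those by a fixed numbering. The digraph $D'$ agrees with $D$ on $V$ and is induced by $(\lhd_1,\dots,\lhd_k)$ on all other pairs.

If $R$ solves the constrained instance, then each $R_i\cup{\lhd_i}$ is a linear order, and these orders induce $D'$.

Conversely, take a profile that induces $D'$. Lemma 1 gives an automorphism for each grid. The voter it maps to axis $i$ ranks $z_i$ first among $z_1,\dots,z_k$, so the automorphism is the same for all grids. After permuting the profile, we may assume that it is the identity. Then voter $i$ prefers $x$ to $y$ whenever $x,y\in V$ and $x_i<y_i$. Hence, it respects $\mathcal D_i$. ∎

The grids have constant size, but the constant comes from Ramsey's theorem and is very large.

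## 4 The Reductions

### 4.1 Two Free Voters

An instance of *Betweenness* consists of a finite set $U$ and ordered triples of distinct elements of $U$. It asks for a linear order of $U$ in which $b$ lies between $a$ and $c$ for every triple $(a,b,c)$. This problem is NP-complete (Opatrny, 1979).

**Lemma 3.** *Suppose that there are distinct voters $i,j$ and coalitions $S,S'\subseteq N\setminus\{i,j\}$ with*

$$F(S)=F(S\cup\{i\})=F(S\cup\{j\})<F(S\cup\{i,j\})\quad\text{and}\quad F(S')=F(S'\cup\{i,j\}).$$

*Then $\mathcal W$-inducibility is NP-hard.*

*Proof.* By Lemma 2, it suffices to reduce Betweenness to the constrained problem.

*Construction.* For the $t$-th triple $(a,b,c)$, create a list $B_t=(p,p',q_a,q_b,q_c)$ of five new alternatives. Its *designated pairs* are

$$(a,q_a),\ (b,q_b),\ (c,q_c),\ (p,q_a),\ (p,q_b),\ (p',q_b),\ (p',q_c).$$

List $U$ in any fixed order, and let $\pi=U\,B_1\cdots B_m$ and $\pi'=U\,B_m\cdots B_1$. Voters $i$ and $j$ are free. The voters in $S\cap S'$ are given the ranking $\pi$, those in $S\setminus S'$ the ranking $\pi'$, those in $S'\setminus S$ the reverse of $\pi'$, and all remaining voters the reverse of $\pi$.

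Call $(x,y)\in\pi$ *active* if $(x,y)\in\pi'$, that is, unless $x$ and $y$ belong to different lists $B_t$. The prescribed voters who prefer $x$ to $y$ form $S$ if the pair is active and $S'$ otherwise. We give outcome $F(S\cup\{i,j\})$ to the designated pairs, outcome $F(S)$ to the other active pairs, and outcome $F(S')$ to the remaining pairs in $\pi$. By the assumptions and (F1), the rankings of $i$ and $j$ solve this instance if and only if

$$\text{an active pair lies in }R_i\cap R_j\text{ exactly when it is designated.}\tag{2}$$

*Correctness.* Suppose that (2) holds, and consider a triple $(a,b,c)$ and distinct $x,y\in\{a,b,c\}$. Since $(x,q_y)$ is not designated, one free voter ranks $y,q_y,x,q_x$ in this order. Likewise, one ranks $x,q_x,y,q_y$ in this order. So the free voters order $q_a,q_b,q_c$ oppositely, and each orders them as it orders $a,b,c$. If $q_c$ were in the middle, both would prefer $p$ to $q_c$. If $q_a$ were in the middle, both would prefer $p'$ to $q_a$. Neither pair is designated, so $R_i$ places $b$ between $a$ and $c$.

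Conversely, place $U$ on the real line according to a solution of the Betweenness instance. Assign the one-point interval $\{x\}$ to $x\in U$ and to every $q_x$. For a triple $(a,b,c)$, assign to $p$ the interval spanned by $a,b$ and to $p'$ the interval spanned by $b,c$. Voter $i$ sorts by increasing left endpoint and voter $j$ by decreasing right endpoint, both breaking ties by $\pi$. Then $(x,y)\in\pi$ lies in $R_i\cap R_j$ exactly when the interval of $x$ contains that of $y$. Among the active pairs, these are the designated ones. ∎

### 4.2 Three Free Voters

We need some details of the reduction of Brandt and Frank (2026, Section 4). It starts from the following NP-complete problem (Lovász, 1973): given three-element clauses $C_1,\dots,C_m\subseteq\{1,\dots,n\}$, is there a map $\sigma\colon\{1,\dots,n\}\to\{1,2\}$ that is constant on no clause? We call such a map *satisfying*.

Their alternatives are $z$ and, for each clause $C_j$, the seven alternatives $d_j$ and $a_{i,j},b_{i,j}$ with $i\in C_j$. For $C_j=\{u<v<w\}$, we drop the index $j$ from the alternatives and form the blocks

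$$B_{u,j}=\{a_u,b_u,b_v,b_w\},\qquad B_{v,j}=\{a_v\},\qquad B_{w,j}=\{a_w,d\}.$$

The ordered partition $\mathcal D$ lists the blocks $B_{i,j}$ by increasing $i$ and then by decreasing $j$, and it ends with $\{z\}$.

Under a satisfying map $\sigma$, one element of each clause has a different value from the other two. It selects a row of the following table, in which voters 1 and 2 are exchanged if its value is $1$.

| Element | Voter 1 | Voter 2 | Voter 3 |
|---|---|---|---|
| $u$ | $a_v\,a_w\,b_u\,d\,b_w\,a_u\,b_v$ | $a_u\,b_v\,d\,a_v\,b_w\,a_w\,b_u$ | $b_w\,b_v\,b_u\,a_u\,a_v\,a_w\,d$ |
| $v$ | $a_u\,a_w\,b_v\,a_v\,b_u\,d\,b_w$ | $a_v\,d\,b_w\,b_v\,a_w\,b_u\,a_u$ | $b_w\,b_u\,a_u\,b_v\,a_v\,a_w\,d$ |
| $w$ | $a_u\,a_v\,d\,b_w\,b_v\,a_w\,b_u$ | $a_w\,b_v\,a_v\,b_u\,d\,b_w\,a_u$ | $b_w\,b_u\,a_u\,b_v\,a_v\,a_w\,d$ |

The three-voter profile $R^\sigma$ agrees with the selected row on each clause. Voter 3 respects $\mathcal D$. Voter $h\in\{1,2\}$ begins with its *head*, which consists of the $a_{i,j}$ with $\sigma(i)=h$ in lexicographic order. It continues with $z$ and then with the remaining alternatives of $C_1,\dots,C_m$, one clause after another.

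**Proposition 1** (Brandt and Frank, 2026). *One can compute in polynomial time a tournament $T$ with two properties.*

- *(a) For every satisfying $\sigma$, the majority relation of $R^\sigma$ is $T$.*
- *(b) If $T$ is the majority relation of three voters one of whom respects $\mathcal D$, then a satisfying map exists.*

Inside a larger game, the outcome of a pair may reveal which of the three voters was outvoted. We arrange that it reveals nothing about $\sigma$. Let $\pi$ list $z$ and then the clauses $C_1,\dots,C_m$, each in the order $a_u\,a_v\,a_w\,b_v\,b_u\,b_w\,d$.

**Lemma 4.** *Let $\sigma$ be satisfying, let $(x,y)\in\pi$, and suppose that $y\to x$ in $T$. Then exactly one voter of $R^\sigma$ prefers $x$ to $y$. This is voter 3 if $(x,y)$ is the pair $(b_w,d)$ of a clause, and voter 1 or 2 otherwise.*

*Proof.* Since $y\to x$, at most one voter prefers $x$ to $y$, so it suffices to find one. If $x=z$ or $x$ belongs to an earlier clause than $y$, take a voter in $\{1,2\}$ whose head does not contain $y$.

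Within a clause, the table shows that eight arcs point against $\pi$. Five of them are $b_u\to a_u$, $b_w\to a_u$, $b_v\to a_v$, $b_v\to a_w$, and $b_w\to a_w$. For these, take the voter whose head contains $x$. The arcs $b_w\to b_v$ and $b_w\to b_u$ are each opposed by voter 1 or 2 in every row. The last arc, $d\to b_w$, is opposed by voter 3 in every row. ∎

**Lemma 5.** *If there are three voters any two of whom form a minimal blocking coalition, then $\mathcal W$-inducibility is NP-hard.*

*Proof.* Call these voters $1,2,3$, let $Q$ be the set of all other voters, and put $g(S)=F(Q\cup S)$ for $S\subseteq\{1,2,3\}$. By (F2), $g(S)=1$ exactly when $|S|\ge2$. The three singletons therefore have values in $\{-1,0\}$, and we can number the voters so that $g(\{1\})=g(\{2\})$.

Prescribe $\pi$ for the voters in $Q$ and $\mathcal D$ for voter 3. Give $(x,y)\in\pi$ the outcome $1$ if $x\to y$ in $T$. Otherwise, give it the outcome $g(\{3\})$ if it is the pair $(b_w,d)$ of a clause, and $g(\{1\})$ if it is not.

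If $\sigma$ is satisfying, then $R^\sigma$ together with the prescribed voters solves this constrained instance, by Proposition 1(a) and Lemma 4. Conversely, in any solution, a pair $(x,y)\in\pi$ has outcome $1$ exactly when at least two of the voters $1,2,3$ prefer $x$ to $y$. Their majority relation is thus $T$, and Proposition 1(b) gives a satisfying map. Lemma 2 completes the proof. ∎

### 4.3 Classification

**Lemma 6.** *If $k\ge3$ and $\mathcal W$ is not majority with veto, then $\mathcal W$-inducibility is NP-hard.*

*Proof.* We distinguish cases by the minimal blocking coalitions and compute $F$ from (F2).

If some minimal blocking coalition $B$ has at least three members, choose $i,j\in B$. Lemma 3 applies with $S=B\setminus\{i,j\}$ and $S'=\emptyset$, because $F$ equals $-1$ on all proper subsets of $B$ but not on $B$.

Otherwise, the minimal blocking coalitions are single voters, called *vetoers*, and the edges of a graph $G$ on the other voters. By (F3), $G$ has no isolated vertices. If all voters are vetoers, the game is unanimity, and hardness is the theorem of Yannakakis (1982). If $G$ contains a triangle, Lemma 5 applies. So assume that $G$ has an edge but no triangle.

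Suppose that $G$ contains a path $i,m,j$ and that some blocking coalition is disjoint from $\{i,m,j\}$. Let $S=N\setminus\{i,m,j\}$. The coalitions $S$, $S\cup\{i\}$, and $S\cup\{j\}$ are blocking, and so are their complements. Hence, they have value $0$, whereas $F(S\cup\{i,j\})=1$. Since $\{i,j\}$ is not blocking, Lemma 3 applies with $S'=\emptyset$.

If there is no vetoer, then $G$ is not bipartite by (F2). It contains a cycle of length at least five, and hence a path with two edges and an edge disjoint from it. So the previous paragraph applies. It also applies if there is a vetoer and $G$ is not a matching.

In the remaining case, there is a vetoer and the minimal blocking coalitions partition $N$. If there are only two of them, the game is majority with veto. Otherwise, take an edge $\{i,j\}$ and two further minimal blocking coalitions $A,A'$. Then $F(A)=F(A\cup\{i,j\})=0$, and Lemma 3 applies with $S=\emptyset$ and $S'=A$. ∎

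## 5 Completing a Linear Extension

This section proves Theorem 2. Number the elements of $P$ as $1,\dots,n$ along $\pi$, and represent element $u$ by the *row* $2u-1$ and the *column* $2u$. Consider a row $r=2u-1$ and a column $c=2v$ with $r<c$. The pair $(r,c)$ is a *segment* if $u\le_P v$ and a *gap* otherwise. Pairs with $c<r$ are neither. The gaps are the vertices of the conflict graph, and

$$\text{gaps }(r,c')\text{ and }(r',c)\text{ conflict if and only if }(r,c)\text{ and }(r',c')\text{ are segments.}$$

We view segments as intervals of the real line. Two segments $x=(r,c)$ and $y=(r',c')$ are *independent* if neither $(r,c')$ nor $(r',c)$ is a segment. In particular, they then have no common endpoint. They *overlap* if $r<c'$ and $r'<c$. Conflicts thus correspond to pairs of independent overlapping segments.

A *coloring* assigns color 1 or 2 to each non-isolated gap so that conflicting gaps get different colors. For independent overlapping $x,y$ as above, write $x\prec y$ if $(r',c)$ has color 1 or, equivalently, $(r,c')$ has color 2. Exactly one of $x\prec y$ and $y\prec x$ holds, and exchanging the colors reverses $\prec$. A *cyclic triangle* consists of three segments with $x\prec y\prec z\prec x$. The endpoints of a segment $x_i$ are always denoted by $r_i$ and $c_i$.

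### 5.1 Triangles Are the Only Obstacle

**Lemma 7.** *Let $x_1,\dots,x_m$ be segments with $r_1<c_m$ and $r_{i+1}<c_i$ for all $i<m$. If $x_i$ and $x_j$ are disjoint whenever $|i-j|\ge2$, then $x_i$ and $x_{i+1}$ overlap for all $i<m$.*

*Proof.* Otherwise, some $x_{i+1}$ lies entirely to the left of $x_i$, and each of $x_1,\dots,x_i$ is disjoint from each of $x_{i+1},\dots,x_m$. Since every segment starts before its predecessor ends, induction shows that $x_{i+1},\dots,x_m$ all lie to the left of $x_i$. For the same reason, $x_i,x_{i-1},\dots,x_1$ all lie to the right of $x_m$. This contradicts $r_1<c_m$. ∎

**Lemma 8.** *If some coloring has no cyclic triangle, then there are linear orders $L_1,L_2$ with $P=\pi\cap L_1\cap L_2$.*

*Proof.* For $h\in\{1,2\}$, let $G_h$ be the digraph with an arc $r\to c$ for each segment $(r,c)$ and an arc $c\to r$ for each gap $(r,c)$ of color $h$. Its cycles are alternating cycles in the sense of Trotter and Moore (1977).

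*Step 1: both digraphs are acyclic.* By symmetry, consider $G_1$. Suppose that $r_1\to c_1\to r_2\to\dots\to c_m\to r_1$ is a shortest cycle, with segments $x_1,\dots,x_m$. We have $m\ge3$ because conflicting gaps have different colors. The cycle has no chord, so its segments are pairwise independent, and only cyclically consecutive ones can overlap. If all consecutive ones overlap, then $m=3$, since interval graphs have no longer induced cycles. This would be a cyclic triangle. Hence, every shortest cycle has two consecutive segments that are disjoint.

Let these be $x_m$ and $x_1$. By Lemma 7, $x_1\prec x_2\prec\dots\prec x_m$, and in particular

$$r_2<c_1<r_m<c_{m-1}.$$

The gap $(r_1,c_m)$ has color 1, so it conflicts with a gap $(r,c)$ of color 2. Thus, $y=(r_1,c)$ and $y'=(r,c_m)$ are overlapping segments. We make two observations.

- *If $r_2<c$, then $y\prec x_2$.* If $(r_2,c)$ were a segment, the gap $(r_2,c_m)$ would conflict with $(r,c)$, have color 1, and give a chord. So $(r_2,c)$ is a gap, and it conflicts with the gap $(r_1,c_2)$ of color 2.
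- *If $r<c_{m-1}$, then $x_{m-1}\prec y'$.* If $(r,c_{m-1})$ were a segment, the gap $(r_1,c_{m-1})$ would likewise give a chord. So $(r,c_{m-1})$ is a gap, and it conflicts with the gap $(r_{m-1},c_m)$ of color 2.

If both inequalities hold, replace $x_1$ by $y$ and $x_m$ by $y'$. If the first fails, then $r<c_1<c_{m-1}$, and we replace only $x_m$ by $y'$, which overlaps $x_1$. If the second fails, then $r_2<r_m<c$, and we replace only $x_1$ by $y$, which overlaps $x_m$. Each case produces a shortest cycle in which all consecutive segments overlap, a contradiction.

*Step 2: the isolated gaps.* We color these one at a time and keep both digraphs acyclic. Let $(r,c)$ be uncolored. If $G_2$ has no path from $r$ to $c$, use color 2. Otherwise, take a shortest such path, with segments $x_1,\dots,x_m$. It has no chord because $G_2$ is acyclic. So its segments are pairwise independent, and only consecutive ones can overlap. By Lemma 7, consecutive ones do overlap, and hence every $(r_i,c_{i+1})$ is a gap of color 1. Thus, $G_1$ already contains the path

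$$c=c_m\to r_{m-1}\to c_{m-1}\to\dots\to c_2\to r_1=r,$$

and giving $(r,c)$ color 1 creates no cycle.

*Step 3: the orders.* Add to $P$ the pair $(v,u)$ for each gap $(2u-1,2v)$ of color $h$. A cycle in the resulting relation would give a cycle in $G_h$, so the relation extends to a linear order $L_h$. Both orders contain $P$, and every pair of $\pi\setminus P$ is reversed in one of them. ∎

### 5.2 Moving Triangles

A *moment* is a half-integer. A segment $(r,c)$ is *alive* at $t$ if $r<t<c$. An *$m$-state* $(t;x_1,\dots,x_m)$ consists of a moment and pairwise independent segments alive at it. Two states are *neighbors* if they differ only in that their moments differ by one, or only in one endpoint of one segment. This defines *walks* and *components* of states. The *window* of a walk or component is the interval of moments that it visits.

A step to a neighbor keeps at least one of the two gaps between $x_i$ and $x_j$. It therefore preserves both the relation $x_i\prec x_j$ and the component of the conflict graph that contains these gaps.

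Call a walk *ascending in $J$* if it has window $J$, starts at $\min J$, and ends at $\max J$. The next lemma is the discrete mountain-climbing lemma (see Whittaker, 1966). Hell and Rafiey (2012) use synchronized walks in a similar way to construct orderings of digraphs.

**Lemma 9.** *Two walks ascending in $J$ can be traversed simultaneously from their first to their last states, with backtracking allowed, so that their moments always agree.*

*Proof.* Steps that keep the moment can be taken in one walk while the other waits, so we contract them. If $|J|=1$, we are done. Otherwise, form a graph on the pairs of positions with equal moments, joining two pairs if both positions change by one. The degree of a pair is $ab+a'b'$, where $a,b$ count the neighbors of the two positions at the next moment and $a',b'$ those at the previous moment. At interior positions, $(a,a')$ is $(1,1)$, $(2,0)$, or $(0,2)$, and $(1,1)$ does not occur at the ends of $J$. Hence, only the pair of first positions and the pair of last positions have odd degree, so they are connected. ∎

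A *track* is a walk of 1-states. Two tracks are *independent* if all segments of one are independent of all segments of the other. This depends only on the rows and columns that occur in them.

**Lemma 10.** *Fix a coloring, and let $X,Y,Z$ be tracks with the same window $J$.*

- *(a) Let $X$ and $Y$ be independent. Whether $x\prec y$ holds is the same for all states $(t;x)$ of $X$ and $(t;y)$ of $Y$ with $t\in\{\min J,\max J\}$. If it holds, we write $X\prec Y$.*
- *(b) If $Y$ is independent of $X$ and of $Z$, and $X\prec Y\prec Z$, then $X$ and $Z$ are independent.*

*Proof.* (a) Within a track, every state at $\min J$ is joined to every state at $\max J$ by an ascending walk. Lemma 9 combines two such walks into a walk of 2-states, along which $\prec$ is preserved.

(b) Suppose that a row $r$ of one of $X,Z$ and a column $c$ of the other form a segment. Then $r<\max J$ and $c>\min J$. At the first moment of $J$ after $r$, both $(r,c)$ and a segment of the first track with row $r$ are alive. At the last moment of $J$ before $c$, both $(r,c)$ and a segment of the second track with column $c$ are alive. We can therefore join $X$ and $Z$ through $(r,c)$ into one track with window $J$. It has no new rows or columns, so it is independent of $Y$. Now (a) contradicts $X\prec Y\prec Z$. ∎

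A component of 3-states is *cyclic* under a coloring if its states are cyclic triangles. It is *critical* if it is cyclic under some coloring. Every state $(t;x_1,x_2,x_3)$ of a critical component has the following property.

- **(T)** A row smaller than $c_1,c_2,c_3$ that forms segments with two of them forms a segment with the third. The same holds for a column larger than $r_1,r_2,r_3$.

Indeed, if $(r,c_1)$ and $(r,c_2)$ were segments and $(r,c_3)$ a gap, this gap would conflict with both $(r_3,c_1)$ and $(r_3,c_2)$. In a cyclic triangle, these two have different colors. The argument for columns is symmetric.

The *tracks* of a component are the projections $X_1,X_2,X_3$ of a walk through all its states. A *class* is a component of the conflict graph with at least two vertices. Its *window* is the set of moments of the 2-states whose gaps lie in it. The gaps between $x_i$ and $x_j$ in the states of a component all lie in one class, the *class of $X_i$ and $X_j$*.

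**Lemma 11.** *Let $\mathcal C$ be a critical component with window $J$, and put $\alpha=\min J-\frac12$ and $\omega=\max J+\frac12$.*

- *(a) The tracks of $\mathcal C$ are pairwise independent. Exactly one contains $\alpha$, and exactly one contains $\omega$.*
- *(b) If $\alpha$ or $\omega$ occurs in neither $X_i$ nor $X_j$, then the window of their class properly contains $J$.*
- *(c) Otherwise, the restrictions $(t;x_i,x_j)$ of the states of $\mathcal C$ form a component of 2-states. Up to exchanging the two segments, these are all the 2-states whose gaps lie in the class of $X_i$ and $X_j$. In particular, this class has window $J$.*

*Proof.* Fix a coloring under which $\mathcal C$ is cyclic.

(a) Suppose that some walk in $\mathcal C$ has projections that are not pairwise independent, and take a shortest one. Consider any segment formed by endpoints from two different projections. By minimality, one of these endpoints occurs in its projection only in the first state, and the other only in the last state. As a step changes at most one endpoint, only one pair of projections fails to be independent. The third projection lies between these two under $\prec$, because the walk is cyclic. This contradicts Lemma 10(b).

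Every state at $\max J$ contains the column $\omega$, since otherwise it could move to the next moment. Likewise, every state at $\min J$ contains the row $\alpha$. Independent tracks have no common endpoint, which gives uniqueness.

(b) The class has a 2-state at every moment of $J$, and at one end of $J$ such a state can move one moment further.

(c) Let $\{i,j\}=\{1,2\}$. We first show that every 2-state reachable within $J$ from a restriction is itself a restriction. Fix a state of $\mathcal C$ at $\min J$. There is a walk of 2-states, ascending in $J$, that starts at its restriction and visits the given 2-state. By Lemma 9, we can traverse it together with an ascending walk in $X_3$ that starts at the third segment of the fixed state.

By induction, all triples in this traversal are states of $\mathcal C$. This is clear when the moment changes. When the third segment changes, it follows from (a). When $x_1$ receives a new row $r$, the pair $(r,c_1)$ is a segment and $(r,c_2)$ is not, so $(r,c_3)$ is not a segment by (T). A new column and changes of $x_2$ are handled in the same way. The given 2-state is therefore a restriction.

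Restrictions at $\min J$ contain $\alpha$, and those at $\max J$ contain $\omega$. So no walk from a restriction leaves $J$, and the restrictions form a component.

It remains to show that they account for every conflict in the class. Since the class is connected, it suffices to consider a conflict that shares a gap with a restriction. By symmetry, let $x_1\prec x_2\prec x_3\prec x_1$ be the segments of a state of $\mathcal C$, and let the gap $(r_2,c_1)$ conflict with $(r,c)$. This conflict corresponds to the segments $(r,c_1)$ and $(r_2,c)$.

The gaps $(r,c)$, $(r_3,c_1)$, and $(r_2,c_3)$ all have color 2. Thus, the first conflicts with neither of the others, which means that $(r_3,c)$ and $(r,c_3)$ are not segments. If $c$ is larger than $r_1,r_2,r_3$, then (T) shows that $(r_1,c)$ is a gap. Otherwise, $r$ is smaller than $c_1,c_2,c_3$, and (T) shows that $(r,c_2)$ is a gap. In the first case, change $c_2$ to $c$ and then $r_1$ to $r$. In the second case, make these changes in the opposite order. For each change, all rows involved are smaller than all columns involved, so it is a step at a suitable moment. Hence, the new pair of segments is reached by a walk from the restriction. ∎

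### 5.3 Choosing the Colors

**Lemma 12.** *If the conflict graph is bipartite, then some coloring has no cyclic triangle.*

*Proof.* Each class can be colored in two ways. We treat the classes in order of decreasing window size. A class that does not arise as in Lemma 11(c) is colored arbitrarily.

Suppose that a class $K$ does arise in this way. By Lemma 11(c), it determines $J$, $\alpha$, $\omega$, and the states of its two tracks. Let $X$ be the track that contains $\omega$, and let $Y$ be the other one.

- **(K1)** If $X$ also contains $\alpha$, color $K$ so that $Y\prec X$.
- **(K2)** If $Y$ contains $\alpha$, consider all critical components with window $J$ that have $X$ and $Y$ as two of their tracks, with class $K$. If the third track $Z$ of one of them satisfies $X\prec Z\prec Y$, color $K$ so that $X\prec Y$. Otherwise, color it so that $Y\prec X$.

Rule (K2) is well defined: the two classes that involve $Z$ have larger windows by Lemma 11(b), so they are already colored.

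Suppose that the resulting coloring has a cyclic triangle. Three pairwise overlapping segments are alive at a common moment, so there is a cyclic component. Choose one whose window $J$ is largest. If one of its tracks contained both $\alpha$ and $\omega$, then both other tracks would precede it by (K1), and the component would not be cyclic. So its tracks are $X,Y,Z$ with $\omega$ in $X$ and $\alpha$ in $Y$.

Rule (K2) excludes $X\prec Z\prec Y\prec X$. Hence, $X\prec Y\prec Z\prec X$, and by (K2), some track $Z'$ with window $J$, independent of $X$ and $Y$, satisfies $X\prec Z'\prec Y$. Since $Z\prec X\prec Z'$, Lemma 10(b) shows that $Z$ and $Z'$ are independent.

If $Z\prec Z'$, then $Y\prec Z\prec Z'\prec Y$, and none of these three tracks contains $\omega$. If $Z'\prec Z$, then $X\prec Z'\prec Z\prec X$, and none of these three contains $\alpha$. In either case, two applications of Lemma 9 give a walk of cyclic triangles with window $J$ that can be continued beyond one end of $J$. This contradicts the choice of $J$. ∎

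*Proof of Theorem 2.* If the conflict graph is bipartite, apply Lemmas 12 and 8. Conversely, let $P=\pi\cap L_1\cap L_2$. Color each vertex $(u,v)$ with an index $h$ such that $L_h$ puts $v$ before $u$. If adjacent vertices $(u,v)$ and $(u',v')$ had the same color $h$, we would have $v<u\le v'<u'\le v$ in $L_h$, which is impossible. ∎

## 6 Majority with Veto

Under majority with veto, a profile induces $D=R_3\cap(R_1\cup R_2)$. Equivalently, $D\subseteq R_3$ and

$$R_3\setminus D=R_3\cap R_1^{-1}\cap R_2^{-1}.$$

Given a digraph $D$, let $H$ be the undirected graph of its tied pairs. Call a transitive orientation $O$ of $H$ *admissible* if $D\cup O$ is a linear order. Call it *good* if, in addition, $O=(D\cup O)\cap L_1\cap L_2$ for some linear orders $L_1,L_2$. Then $D$ is inducible if and only if $H$ has a good orientation. Theorem 2 tests a single admissible orientation, and we now show that one test suffices.

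A *module* of a graph is a vertex set such that each outside vertex is adjacent to all or none of its members. We use the following form of the decomposition theorem of Gallai (1967). A connected, transitively orientable graph with at least two vertices has a partition into at least two modules with these properties:

- Every transitive orientation directs all edges between two parts the same way.
- The graph induced by one representative of each part is complete or has exactly two transitive orientations, each the reverse of the other.

**Lemma 13.** *If one admissible orientation is good, then all are.*

*Proof.* Let $O$ be good, as witnessed by $L_1,L_2$, and let $O'$ be admissible. Put $\pi=D\cup O$ and $\pi'=D\cup O'$. We use induction on $|V|$, the case $|V|=1$ being trivial.

Both properties pass to subsets of $V$, so $O'$ is good on every proper subset. It is therefore enough to partition $V$ into at least two modules of $H$ such that $O'$ is uniform between any two parts and one of the following holds on a set of representatives:

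1. $O'$ is good, and the parts are intervals of $\pi'$; or
2. $O'$ is the intersection of two linear orders.

In either case, take the two orders on the representatives and replace each representative by its part, ordered by the corresponding witness from the induction hypothesis. The intersection of the resulting orders with $\pi'$ is $O'$.

Let $\Delta\subseteq H$ be the graph of pairs on which $\pi$ and $\pi'$ differ. Suppose first that $\Delta$ is disconnected. If $xy\in\Delta$ and $z$ lies between $x$ and $y$ in $\pi'$, then $xz$ or $zy$ is in $\Delta$. So the components of $\Delta$ are intervals of $\pi'$. If $xy\in\Delta$, $xz\in H$, and $yz\notin H$, then every transitive orientation directs $xy$ and $xz$ both toward $x$ or both away from $x$, so $xz\in\Delta$. Hence, the components are modules of $H$. On representatives, $\pi'=\pi$ and $O'=O$, so the first condition holds.

Now suppose that $\Delta$ is connected. Then so is $H$, and we take Gallai's partition. If the representatives form a complete graph, $O'$ is linear on them. Otherwise, $O'$ is the reverse of $O$ on them, because some edge of $\Delta$ joins different parts. In that case, $O'=\pi'\cap\pi^{-1}$ on the representatives. Either way, the second condition holds. ∎

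We can now assemble the classification.

*Proof of Theorem 1.* The only games without dummies on at most two voters are dictatorship and unanimity of two voters. They induce the linear orders and the partial orders of dimension at most two, which can be recognized in polynomial time. By Lemma 6 and membership in NP, all other games except majority with veto give NP-complete problems.

Consider majority with veto. For a transitive orientation $O$ of $H$, the tournament $D\cup O$ is linear exactly when it has no directed triangle, and such a triangle contains at most one arc of $O$. Thus, $O$ is admissible if and only if $D$ has no directed triangle and $O$ contains $(x,y)$ whenever $xy\in H$ and $x\to z\to y$ in $D$ for some $z$. In polynomial time, one can extend a given set of arcs to a transitive orientation of a graph or determine that this is impossible (Klavík et al., 2012).

If there is no admissible orientation, we reject. Otherwise, we compute one, say $O$, and accept if and only if the conflict graph of $(O,D\cup O)$ is bipartite. This is correct by Theorem 2 and Lemma 13. ∎

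## Appendix A: Grids for Arbitrary Games

The proof of Lemma 1 follows the outline that Brandt and Frank (2026, Appendix A) use for majority rule, with pivotal coalitions in place of majority margins. That linear orders of large grids become regular on subgrids is classical (see Fishburn and Graham, 1993).

We use the product Ramsey theorem (Graham et al., 1990): for all $m,\kappa,l$, there is an $L$ such that, if $A_1,\dots,A_m$ have size $L$ and $t_1,\dots,t_m\le2$, every $\kappa$-coloring of $\prod_j\binom{A_j}{t_j}$ is constant on $\prod_j\binom{A'_j}{t_j}$ for some $l$-element sets $A'_j\subseteq A_j$.

*Proof of Lemma 1.* A *box* is a product of one cell from each axis. A tuple of points is *generic* if any two of them differ in all coordinates.

*Step 1: making the profile regular.* The *type* of a generic pair $x,y$ of points in boxes consists of their two boxes and $S(x,y)$. For marked $p$, the type of $(x,p)$ consists of $p$ and the box of $x$. The pairs of a given type in the grid correspond to choices of a fixed number, at most two, of levels from each cell. Color each choice by the set of voters who prefer the first alternative.

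The numbers of cells and types are bounded in terms of $k$ and $\ell$. For large $L$, one application of the product Ramsey theorem per type leaves three levels in each cell on which every voter's comparisons depend only on the type. We extend the comparisons by type to all generic pairs of rational points in boxes, and to pairs of such a point and a marked alternative. Equation (1) remains valid. The comparisons are transitive on every generic triple with at most one marked member, because the triple has a copy on the remaining levels.

*Step 2: a single box.* Fix a box $B$ and a voter $v$. The coordinates of generic triples in $B$ realize all profiles of $k$ linear orders on three alternatives. Voter $v$ aggregates them into a linear order, and its comparison of $x$ and $y$ depends only on $S(x,y)$. This aggregation or its reverse satisfies the Pareto condition, so it is dictatorial by the theorem of Arrow (1963). Hence, $v$ orders generic pairs in $B$ by one coordinate $\gamma_B(v)$, either increasingly or decreasingly.

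Let $S$ be pivotal for $i$, and compare two pairs in $B$ with sets $S$ and $S\cup\{i\}$. By (1) and (F1), some voter follows coordinate $i$ increasingly. There are $k$ voters and $k$ coordinates, so $\gamma_B$ is a bijection and all voters follow their coordinates increasingly. Now (1) says that $\gamma_B$ is an automorphism.

*Step 3: two boxes.* Let $B$ and $C$ differ only on axis $j$. For generic $x\in B$ and $y\in C$, the possible sets $S(x,y)$ are all sets containing $j$, or all sets not containing $j$. Call them *feasible*.

Let $i=\gamma_B(v)$, and let $S,S'$ be feasible sets that agree on $i$. For $y\in C$, we can choose $x,x'\in B$ with $S(x,y)=S$, $S(x',y)=S'$, and $x_i<x'_i$, so that the triple is generic. If $v$ prefers $x'$ to $y$, it also prefers $x$ to $y$ by transitivity. Exchanging $S$ and $S'$ shows that the comparisons of $v$ between $B$ and $C$ depend only on coordinate $\gamma_B(v)$. By symmetry, they also depend only on coordinate $\gamma_C(v)$.

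For each $i\ne j$, (F3) provides a feasible coalition $S$ that is pivotal for $i$. By (1) and (F1), some voter $v$ prefers $x$ to $y$ when $S(x,y)=S\cup\{i\}$, but not when $S(x,y)=S$. Therefore, $\gamma_B(v)=i=\gamma_C(v)$, and $v$ follows coordinate $i$ increasingly between the two boxes as well. The bijections $\gamma_B$ and $\gamma_C$ agree on $k-1$ voters, so they are equal. Changing one axis at a time, we find that all boxes have the same automorphism $\gamma$. After permuting the voters, assume that it is the identity.

*Step 4: marked alternatives.* Fix $p\in M$. By Step 3, voter $i$ interleaves any two boxes that differ only on one axis other than $i$, so it puts them on the same side of $p$. Its comparison of $x$ with $p$ thus depends only on the cell of $x_i$.

Take a cell below $p_i$, a cell above $p_i$, and a coalition $S$ pivotal for $i$. Choose $x$ and $x'$ with $i$-th coordinates in these two cells and with the same cells on all other axes, so that $S(x,p)=S\cup\{i\}$ and $S(x',p)=S$. Only voter $i$ can treat the two pairs differently. By (1) and (F1), it prefers $x$ to $p$ and $p$ to $x'$.

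Finally, if $p,q\in M$ and $p_i<q_i$, take a point $x$ on the remaining levels with $p_i<x_i<q_i$. Voter $i$ ranks $x$ below $p$ and above $q$, so it prefers $p$ to $q$. ∎

## References

- K. J. Arrow. *Social Choice and Individual Values*. 2nd edition, Wiley, 1963.
- G. Bachmeier, F. Brandt, C. Geist, P. Harrenstein, K. Kardel, D. Peters, and H. G. Seedig. $k$-Majority digraphs and the hardness of voting with a constant number of voters. *J. Comput. Syst. Sci.* 105, 2019.
- F. Brandt and F. Frank. Recognizing $k$-inducible digraphs is NP-complete. arXiv:2611.27965, 2026.
- G. Brückner, I. Rutter, and P. Stumpf. Level-planarity: Transitivity vs. even crossings. *Electron. J. Combin.* 29, 2022.
- O. Cogis. On the Ferrers dimension of a digraph. *Discrete Math.* 38, 1982.
- J.-P. Doignon, A. Ducamp, and J.-C. Falmagne. On realizable biorders and the biorder dimension of a relation. *J. Math. Psych.* 28, 1984.
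- B. Dushnik and E. W. Miller. Partially ordered sets. *Amer. J. Math.* 63, 1941.
- S. Felsner and W. T. Trotter. Dimension, graph and hypergraph coloring. *Order* 17, 2000.
- S. D. Fink, M. Pfretzschner, I. Rutter, and P. Stumpf. Level planarity is more difficult than we thought. arXiv:2409.01727, 2024.
- P. C. Fishburn and R. L. Graham. Lexicographic Ramsey numbers. *J. Combin. Theory Ser. A* 62, 1993.
- R. Fulek, M. J. Pelsmajer, M. Schaefer, and D. Štefankovič. Hanani–Tutte, monotone drawings, and level-planarity. In *Thirty Essays on Geometric Graph Theory*, Springer, 2013.
- T. Gallai. Transitiv orientierbare Graphen. *Acta Math. Acad. Sci. Hungar.* 18, 1967.
- R. L. Graham, B. L. Rothschild, and J. H. Spencer. *Ramsey Theory*. 2nd edition, Wiley, 1990.
- P. Hell and A. Rafiey. Monotone proper interval digraphs and min-max orderings. *SIAM J. Discrete Math.* 26, 2012.
- G. Kalai. Social indeterminacy. *Econometrica* 72, 2004.
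- P. Klavík, J. Kratochvíl, T. Krawczyk, and B. Walczak. Extending partial representations of function graphs and permutation graphs. In *Proc. ESA*, 2012.
- L. Lovász. Coverings and colorings of hypergraphs. In *Proc. 4th Southeastern Conference on Combinatorics, Graph Theory, and Computing*, 1973.
- J. Mala. On $\lambda$-majority voting paradoxes. *Math. Social Sci.* 37, 1999.
- D. C. McGarvey. A theorem on the construction of voting paradoxes. *Econometrica* 21, 1953.
- J. Opatrny. Total ordering problem. *SIAM J. Comput.* 8, 1979.
- B. Randerath et al. A satisfiability formulation of problems on level graphs. *Electron. Notes Discrete Math.* 9, 2001.
- W. T. Trotter and J. I. Moore. The dimension of planar posets. *J. Combin. Theory Ser. B* 22, 1977.
- J. V. Whittaker. A mountain-climbing problem. *Canad. J. Math.* 18, 1966.
- M. Yannakakis. The complexity of the partial order dimension problem. *SIAM J. Algebraic Discrete Methods* 3, 1982.
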